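# A short proof that a panel in subsonic flow converges to the stationary set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lasiecka and Webster proved that a clamped Berger plate coupled to a subsonic potential flow converges, in local energy, to the set of stationary states if the plate damping is large. We give a short, self-contained proof for every positive damping. It rests on the energy identity, Huygens' principle and one Plancherel estimate. A further short argument shows that no damping is needed at all.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a smooth bounded domain in the boundary of $\mathbb R^3_+=\{(x,z):x\in\mathbb R^2,\ z>0\}$. Fix $0\le U<1$, $k\ge0$, $b\in\mathbb R$ and $p_0\in L^2(\Omega)$, and put $D=\partial_t+U\partial_1$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\Omega)$. Plate displacements are extended by zero to $\mathbb R^2$. The system is

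$$
\begin{cases}
u_{tt}+\Delta^2u+ku_t+F(u)=D\phi|_{z=0}&\text{in }\Omega,\\
u=\partial_\nu u=0&\text{on }\partial\Omega,\\
D^2\phi=\Delta\phi&\text{in }\mathbb R^3_+,\\
\partial_z\phi=Du&\text{on }\{z=0\}.
\end{cases}\tag{1}
$$

Here $F(u)=(b-\|\nabla u\|^2)\Delta u-p_0$ is the derivative of

$$\Pi(u)=\tfrac14\|\nabla u\|^4-\tfrac b2\|\nabla u\|^2-\langle p_0,u\rangle .$$

Let $\mathcal N$ be the set of finite-energy stationary solutions, and let $K_\rho=\{\mathbf x\in\mathbb R^3_+:|\mathbf x|<\rho\}$.

**Theorem.** *For every $k\ge0$, every finite-energy solution of (1), and every $\rho>0$,*

$$
\lim_{t\to\infty}\ \inf_{(\bar u,\bar\phi)\in\mathcal N}\Big\{\|u(t)-\bar u\|_{H^2(\Omega)}^2+\|u_t(t)\|^2+\|\phi(t)-\bar\phi\|_{H^1(K_\rho)}^2+\|\phi_t(t)\|_{L^2(K_\rho)}^2\Big\}=0 .
$$

### Previous results

Early results required a regularized plate, with rotational inertia or thermal effects; see [4] and the references in [9]. For the unregularized plate, [8] required smooth data, or large viscous and static damping.

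The main theorem of Lasiecka and Webster [9] is the statement above for $b\ge0$, $k\ge k_{\min}>0$ and compactly supported flow data. Its proof reduces (1) to a plate equation with delay and uses the attractor theory of [5]. It also uses propagation of higher regularity, a decomposition of the plate dynamics, and continuous dependence uniformly in time.

The best previous result that we know is due to Balakrishna, Lasiecka and Webster [1]. It treats the von Kármán plate for every $k>0$, again with compactly supported flow data. That proof first obtains strong convergence of the plate from the delay equation and the compact attractor of [5]. It then transfers the convergence to the flow by microlocal analysis of the hyperbolic Neumann problem.

For $k=0$, the survey [3] suggests that convergence can fail, citing the periodic solutions of [6]. Those solutions are for a gas in a tube, not a half-space.

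### What is new

1. **A simpler proof** (Sections 2–4). It covers every $k>0$ and needs no support condition, so it contains the main theorem of [9]. It also gives the main theorem of [1] (Remark 2). It uses no delay equation, attractor, higher regularity or pseudodifferential calculus.
2. **The undamped case** $k=0$ (Section 5), which to our knowledge is new. Sections 2–4 do not depend on it.

The simplification comes from treating the flow before the plate. Weak convergence of the plate, together with decay of its velocity in time average, already forces strong local convergence of the flow. The energy identity then gives strong convergence of the plate.

Several underlying ideas are known. That plate regularity compensates for the loss in the Neumann problem is the central observation of [1], and estimate (11) below is an elementary form of it. Huygens' principle is used for this model in [4, §6.6]. Upgrading weak convergence by an energy identity is the method of Ball [2]. Formula (10) is a version of the classical wavenumber formula for the sound radiated by a plate [11]. Deducing relaxation from finiteness of the radiated energy follows Komech, Spohn and Kunze [7]. Our proof invokes no result from these works.

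## 2. Solutions and the energy bound

Let $\dot H^1=\{\phi\in L^6(\mathbb R^3_+):\nabla\phi\in L^2\}$. Since $U<1$, it is a Hilbert space with inner product

$$a(\phi,\eta)=\int_{\mathbb R^3_+}\big(\nabla\phi\cdot\nabla\eta-U^2\partial_1\phi\,\partial_1\eta\big).$$

Let $X=\dot H^1\times L^2(\mathbb R^3_+)$, with $\|(\phi,\eta)\|_X^2=a(\phi,\phi)+\|\eta\|^2_{L^2(\mathbb R^3_+)}$. Write $|\cdot|_\rho$ for the norm of $H^1(K_\rho)\times L^2(K_\rho)$. By Sobolev's inequality, $|\cdot|_\rho\le C_\rho\|\cdot\|_X$. Inside $\|\cdot\|$ or $\langle\cdot,\cdot\rangle$, a potential stands for its trace on $\Omega$. For large $\rho$, the trace theorem gives $\|\phi\|\le C\|\phi\|_{H^1(K_\rho)}$.

We extend potentials evenly in $z$ and write $\Phi=(\phi,\phi_t)$. A *finite-energy solution* is a pair with

$$u\in C([0,\infty);H^2_0(\Omega))\cap C^1([0,\infty);L^2(\Omega)),\qquad \Phi\in C([0,\infty);X)\tag{2}$$

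that satisfies the following three conditions.

* The flow equation and its boundary condition hold in the distributional form
$$(D^2-\Delta)\phi=-2\,Du\otimes\delta(z)\quad\text{on }(0,\infty)\times\mathbb R^3.\tag{3}$$
* For all $w\in C(H_0^2)\cap C^1(L^2)$ with compact support in $t>0$,
$$\int\Big[-\langle u_t,w_t\rangle+\langle\Delta u,\Delta w\rangle+\langle ku_t+F(u),w\rangle+\langle\phi,Dw\rangle\Big]dt=0.\tag{4}$$
* For $0\le s\le t$,
$$\mathcal E(t)+k\int_s^t\|u_t\|^2\,dr=\mathcal E(s),\tag{5}$$
where
$$\mathcal E=\tfrac12\|u_t\|^2+\tfrac12\|\Delta u\|^2+\Pi(u)+\tfrac12\|\Phi\|_X^2+U\langle\partial_1u,\phi\rangle .$$

The generalized solutions of [9] are of this kind. By definition they are limits of strong solutions in the energy norm, uniformly on bounded time intervals. (They exist globally and are unique [10], but the proof does not use this.) Conditions (3)–(5) pass to such limits, so it suffices to check them for strong solutions. There (3) and (4) follow by integration by parts. For (5), multiply the two equations by $u_t$ and $\phi_t$. The interface terms add up to

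$$\langle D\phi,u_t\rangle-\langle Du,\phi_t\rangle=-U\frac{d}{dt}\langle\partial_1u,\phi\rangle .$$

(The coefficient $U$ is printed as $2U$ in the energy of [9].)

**The energy bound.** We have $|U\langle\partial_1u,\phi\rangle|\le\frac14\|\Phi\|_X^2+C\|\nabla u\|^2$, and $\Pi(u)-C\|\nabla u\|^2$ is bounded below because of the quartic term. So (5) gives

$$\sup_{t\ge0}\big(\|u_t\|+\|u\|_{H^2}+\|\Phi\|_X\big)<\infty,\qquad k\int_0^\infty\|u_t\|^2\,dt<\infty.\tag{6}$$

In particular, if $k>0$, then

$$\int_t^{t+1}\|u_t\|^2\,dr\to0\qquad(t\to\infty).\tag{7}$$

This is the only use of the damping.

**Stationary states.** For $\bar u\in H_0^2$, the Riesz theorem gives a unique $S\bar u\in\dot H^1$ with

$$a(S\bar u,\eta)+U\langle\partial_1\bar u,\eta\rangle=0\qquad\text{for all }\eta\in\dot H^1.\tag{8}$$

The time-independent pair $(\bar u,S\bar u)$ satisfies (3). The set $\mathcal N$ consists of the pairs $(\bar u,\bar\phi)$ with $\bar\phi=S\bar u$ and

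$$\langle\Delta\bar u,\Delta w\rangle+\langle F(\bar u),w\rangle+U\langle\bar\phi,\partial_1w\rangle=0\qquad\text{for all }w\in H_0^2.\tag{9}$$

These are the variational stationary solutions of [9], with the additive constant fixed by $\bar\phi\in L^6$.

## 3. The flow driven by a plate

Let $W(t)$ be the solution operator of $D^2\psi=\Delta\psi$ on $\mathbb R^3$, acting on $(\psi,\psi_t)$. It preserves evenness in $z$. It is an isometry of $X$, as one sees by multiplying the equation by $\psi_t$.

In the frame $\mathbf x-Ut\mathbf e_1$ this is the ordinary wave equation. By Kirchhoff's formula, $W(t)$ is therefore convolution with a matrix of distributions supported on the sphere $|\mathbf x-Ut\mathbf e_1|=t$. On this sphere $|\mathbf x|\ge(1-U)t$.

Let $(v,\psi)$ be any pair satisfying (2) and (3), and put $\Psi=(\psi,\psi_t)$. Duhamel's formula, in tempered distributions, reads

$$\Psi(t)=W(t-s)\Psi(s)+R(s,t),\qquad R(s,t)=-2\int_s^tW(t-r)\big(0,\,Dv(r)\otimes\delta\big)\,dr .$$

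In particular $R(s,t)\in X$. Let $\hat v(r,\xi)$ be the Fourier transform of $v$ in $x$, and set

$$g(r,\xi)=e^{iU\xi_1r}\,\hat v(r,\xi),\qquad J(\tau,\xi)=\int_s^te^{-i\tau r}\,\partial_rg(r,\xi)\,dr .$$

Note that $\partial_rg=e^{iU\xi_1r}\,\widehat{Dv}$.

**Lemma.**

*(a) With constants depending only on $U$,*

$$\|R(s,t)\|_X^2\asymp\iint_{|\tau|>|\xi|}|J(\tau,\xi)|^2\,\frac{|\tau|}{\sqrt{\tau^2-|\xi|^2}}\,d\tau\,d\xi.\tag{10}$$

*(b) If $0\le t-s\le T$, then*

$$\|R(s,t)\|_X^2\le C_T\Big(\int_s^t\|v_t\|^2\,dr+\sup_{[s,t]}\|v\|^2_{H^{3/2}(\mathbb R^2)}\Big).\tag{11}$$

*(c) For each $\rho$ there is $T_\rho$ such that $|\Psi(t)-R(t-T_\rho,t)|_\rho\to0$ as $t\to\infty$.*

*Proof.* (a) Fix $s$ and write $R(s,t)=(\chi,\chi_t)$. Let $(\xi,\zeta)$ be dual to $(x,z)$, and put $\lambda=(|\xi|^2+\zeta^2)^{1/2}$. The function $y=e^{iU\xi_1t}\hat\chi(t,\xi,\zeta)$ solves

$$y''+\lambda^2y=-2g',\qquad y(s)=y'(s)=0 .$$

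Hence $y'\pm i\lambda y=-2e^{\pm i\lambda t}J(\pm\lambda,\xi)$, and so

$$|y'|^2+\lambda^2|y|^2=2|J(\lambda,\xi)|^2+2|J(-\lambda,\xi)|^2 .$$

Integrate in $(\xi,\zeta)$. By Plancherel, the left side gives a constant times $\int(|D\chi|^2+|\nabla\chi|^2)$, which is comparable to $\|R\|_X^2$. On the right, change variables from $\zeta$ to $\tau=\pm\lambda$.

(b) Where $|\tau|\ge2|\xi|$, the weight in (10) is at most $2$. By Plancherel, this region contributes at most $C\int_s^t\|Dv\|^2dr$.

Where $|\xi|<|\tau|<2|\xi|$, the weight has $\tau$-integral $2\sqrt3\,|\xi|$, and integration by parts gives

$$|J(\tau,\xi)|\le|\hat v(s,\xi)|+|\hat v(t,\xi)|+2|\xi|\int_s^t|\hat v(r,\xi)|\,dr .$$

This region therefore contributes at most

$$C\int_{\mathbb R^2}\Big(|\xi|\,|\hat v(s,\xi)|^2+|\xi|\,|\hat v(t,\xi)|^2+T\int_s^t|\xi|^3|\hat v(r,\xi)|^2\,dr\Big)d\xi .$$

Both contributions are bounded by the right side of (11).

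(c) If a distribution $G$ is supported in $\{|\mathbf x|\le d\}$, then $W(t)G$ vanishes in $\{|\mathbf x|<\rho\}$ for $t\ge(\rho+d)/(1-U)$. Applied to the integrand of $R$, this gives $T_\rho$ such that

$$\Psi(t)=W(t)\Psi(0)+R(t-T_\rho,t)\quad\text{on }K_\rho,\qquad t\ge T_\rho .$$

It also gives $|W(t)G|_\rho\to0$ for compactly supported $G\in X$. Such $G$ are dense in $X$ and $W(t)$ is an isometry, so $|W(t)\Psi(0)|_\rho\to0$. ∎

The point of (11) is that $3/2<2$, so its last term is compact relative to the plate energy.

## 4. Proof of the theorem for $k>0$

We use only (2)–(7), so this section applies to any $k\ge0$ for which (7) holds.

Let $t_n\to\infty$. It suffices to find a subsequence along which the solution converges, in the norms of the theorem, to a point of $\mathcal N$. By (6) and Rellich's theorem, we may assume that $u(t_n)\to\bar u$ weakly in $H_0^2$ and strongly in $L^2$. Put

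$$\bar\phi=S\bar u,\qquad v=u-\bar u,\qquad\psi=\phi-\bar\phi,\qquad\Psi=(\psi,\psi_t).$$

The pair $(v,\psi)$ satisfies (2) and (3), so the Lemma applies to it. We write $o(1)$ for a quantity that tends to zero as $n\to\infty$, uniformly for $t\in[t_n-T,t_n]$, for each fixed $T$.

**Step 1: the flow converges.** By (7),

$$\|v(t)\|\le\|v(t_n)\|+\int_{t_n-T}^{t_n}\|u_t\|\,dr=o(1).$$

Interpolation with the $H^2$ bound gives $\|v(t)\|_{H^{3/2}}=o(1)$. From the formulas for $\Pi$ and $F$, it follows that

$$\Pi(u(t))-\Pi(\bar u)=o(1),\qquad\|F(u(t))-F(\bar u)\|_{H^{-2}}=o(1).\tag{12}$$

By (7) and (11), for every $T$,

$$\sup_{t_n-T\le s\le t\le t_n}\|R(s,t)\|_X\to0.\tag{13}$$

Part (c) of the Lemma and the trace theorem now give

$$|\Psi(t)|_\rho=o(1)\ \text{ for every }\rho,\qquad\|\psi(t)\|=o(1).\tag{14}$$

**Step 2: the limit is stationary.** Fix $\theta\in C_c^\infty(-1,0)$ with $\theta\ge0$ and $\int\theta=1$, and put $\theta_n(t)=\theta(t-t_n)$. In (4) take $w=\theta_nw_0$ with $w_0\in C_c^\infty(\Omega)$, and let $n\to\infty$.

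The terms containing $u_t$ tend to zero by (7). In the other terms we may replace $(u,\phi)$ by $(\bar u,\bar\phi)$, by Step 1. Since $\int\theta_n=1$ and $\int\theta_n'=0$, we obtain (9) for $w_0$. By density, $(\bar u,\bar\phi)\in\mathcal N$.

**Step 3: the plate converges at nearby times.** Let

$$e(t)=\|v_t(t)\|^2+\|\Delta v(t)\|^2 .$$

Subtract from (4) the same identity for the stationary solution $(\bar u,\bar\phi)$, and take $w=\theta_nv$. This gives

$$\int\theta_n\|\Delta v\|^2dt=\int\Big[\langle v_t,w_t-kw\rangle-\langle\psi,Dw\rangle-\langle F(u)-F(\bar u),w\rangle\Big]dt .$$

On $[t_n-1,t_n]$, $w$ is bounded in $H_0^2$ and $w_t$ is bounded in $L^2$, uniformly in $n$. So the three terms on the right tend to zero, by (7), (14) and (12) respectively. Using (7) again, $\int\theta_ne\,dt\to0$. Hence there are $s_n\in[t_n-1,t_n]$ with $e(s_n)\to0$.

**Step 4: the plate converges at the times $t_n$.** Expand the energy about $(\bar u,\bar\phi)$, whose energy we call $\bar{\mathcal E}$. Using (8) with $\eta=\psi$ and (9) with $w=v$, we get

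$$\mathcal E=\bar{\mathcal E}+\tfrac12e+\tfrac12\|\Psi\|_X^2+\Big[U\langle\partial_1v,\psi\rangle+\Pi(u)-\Pi(\bar u)-\langle F(\bar u),v\rangle\Big].$$

The bracket is $o(1)$ by Step 1. Since $\mathcal E(t_n)\le\mathcal E(s_n)$,

$$e(t_n)\le e(s_n)+\|\Psi(s_n)\|_X^2-\|\Psi(t_n)\|_X^2+o(1).$$

Because $W$ is an isometry, Duhamel's formula and (13) give

$$\big|\,\|\Psi(t_n)\|_X-\|\Psi(s_n)\|_X\big|\le\|R(s_n,t_n)\|_X\to0 .$$

As $\Psi$ is bounded in $X$, we conclude that $e(t_n)\to0$. Thus $u(t_n)\to\bar u$ in $H_0^2$ and $u_t(t_n)\to0$ in $L^2$. Together with (14) and Step 2, this proves the theorem for $k>0$, and hence the main theorem of [9]. ∎

## 5. The undamped case

To cover $k=0$, it remains to prove (7) without using the damping.

**Proposition.** *Every finite-energy solution with $k\ge0$ satisfies (7).*

*Proof.* In this section let $v=u-u(0)$ and $\psi=\phi-Su(0)$. Extend $v$ by zero to $t<0$. By (6), $v$ is bounded in $H_0^2$ and Lipschitz in $L^2$ on all of $\mathbb R$. A tilde denotes the Fourier transform in $(t,x)$, with dual variables $(\omega,\xi)$. On the open cone $\Gamma=\{|\omega|>2|\xi|\}$ we have

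$$|\omega+U\xi_1|>|\omega|/2>|\xi| .$$

**Step 1: the radiating part of the velocity is square integrable.** By (6), $R(0,t)=\Psi(t)-W(t)\Psi(0)$ is bounded in $X$. For $s=0$, the function $J(\omega+U\xi_1,\xi)$ is the Fourier transform of $\mathbf 1_{[0,t]}Dv$. The weight in (10) is at least $1$, so these transforms are bounded in $L^2(\Gamma)$, uniformly in $t$.

As $t\to\infty$, they converge as tempered distributions to $i(\omega+U\xi_1)\tilde v$. The restriction of this distribution to $\Gamma$ is therefore in $L^2(\Gamma)$. The factor $\omega/(\omega+U\xi_1)$ is smooth and bounded on $\Gamma$, so $\widetilde{v_t}|_\Gamma\in L^2(\Gamma)$ as well. Thus

$$v_t=q+h,\qquad q\in L^2(\mathbb R\times\mathbb R^2),\qquad\tilde h=0\ \text{ on }\Gamma.\tag{15}$$

Let $t_n\to\infty$, and write $v_n=v(t_n+\cdot)$, and likewise $q_n$ and $h_n$. It suffices to prove (7) along a subsequence. By interpolation, Rellich and Arzelà–Ascoli, we may assume that $v_n\to V$ in $H_0^1(\Omega)$, locally uniformly in time, with $V$ bounded.

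**Step 2: $V$ does not depend on time.** We have $q_n\rightharpoonup0$ in $L^2$, so $h_n\to V_t$ as tempered distributions. Hence $\omega\tilde V=0$ on $\Gamma$, and so $\tilde V=0$ on $\Gamma$.

For $\beta\in C_c^\infty(\mathbb R\setminus\{0\})$, put $V_\beta=\int\hat\beta(t)V(t)\,dt\in L^2(\Omega)$. For small $\varepsilon$, the set $\operatorname{supp}\beta\times\{|\xi|<\varepsilon\}$ lies in $\Gamma$. So the Fourier transform of $V_\beta$ vanishes near $\xi=0$. This transform is analytic because $\Omega$ is bounded, and therefore $V_\beta=0$.

It follows that, for each $w\in L^2(\Omega)$, the function $\langle V(t),w\rangle$ has Fourier transform supported at $\omega=0$. It is thus a polynomial, and being bounded it is constant.

**Step 3: the velocity converges strongly.** Choose a Schwartz function $\sigma(t)$ with $\sigma\ge1$ on $[0,1]$ and $\operatorname{supp}\hat\sigma\subset[-1,1]$. Put $f_n=\sigma\,(v_n-V)$. By (15) and Step 2,

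$$\partial_tf_n=r_n+\sigma h_n,\qquad r_n=\sigma'(v_n-V)+\sigma q_n .$$

By dominated convergence, $f_n\to0$ in $L^2(\mathbb R;H^1)$, and both terms of $r_n$ tend to zero in $L^2(\mathbb R\times\mathbb R^2)$.

The transform of $\sigma h_n$ is supported in $\{|\omega|\le2|\xi|+1\}$. Outside this set, $i\omega\tilde f_n=\tilde r_n$. Inside it, $|\omega\tilde f_n|\le(2|\xi|+1)|\tilde f_n|$. By Plancherel,

$$\|\partial_tf_n\|_{L^2(\mathbb R\times\mathbb R^2)}\le\|r_n\|_{L^2(\mathbb R\times\mathbb R^2)}+C\|f_n\|_{L^2(\mathbb R;H^1)}\to0 .$$

So $\sigma\,\partial_tv_n=\partial_tf_n-\sigma'(v_n-V)$ tends to zero in $L^2$. Hence $\int_{t_n}^{t_n+1}\|u_t\|^2dt\to0$. ∎

Section 4 now gives the theorem for $k=0$.

## 6. Two remarks

**Remark 1 (isolated equilibria).** By Section 4, the continuous curve $u(t)$ is precompact in $H_0^2$, so its set of limit points as $t\to\infty$ is connected. The continuous map $\bar u\mapsto(\bar u,S\bar u)$ sends this set into $\mathcal N$. If the points of $\mathcal N$ are isolated, the solution therefore converges to a single equilibrium. This recovers the corollary to the main theorem of [9].

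**Remark 2 (von Kármán plates).** The form of the nonlinearity was used only for the bound (6) and the continuity (12). For the von Kármán plate,

$$F(u)=-[u,A(u)+F_0]-p_0,\qquad\Pi(u)=\tfrac14\|\Delta A(u)\|^2-\tfrac12\langle[u,u],F_0\rangle-\langle p_0,u\rangle .$$

Here $F_0\in H^4(\Omega)$, the function $A(u)\in H_0^2$ solves $\Delta^2A(u)=-[u,u]$, and

$$[u,w]=\partial_1\partial_2(\partial_1u\,\partial_2w+\partial_2u\,\partial_1w)-\partial_1^2(\partial_2u\,\partial_2w)-\partial_2^2(\partial_1u\,\partial_1w).$$

Since $H^{1/2}\subset L^4$ in two dimensions, $\|[u,w]\|_{H^{-2}}\le C\|u\|_{H^{3/2}}\|w\|_{H^{3/2}}$. This gives (12), after integrating by parts in the term $\langle[u,u],F_0\rangle$. Boundedness of trajectories in the energy norm, and hence (6), is part of the well-posedness theorem for this model [10]. So the theorem also holds for von Kármán plates, for every $k\ge0$.
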